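\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmi}{Isocapacitary Inequality}
\newtheorem*{thmm}{Minkowski Inequality}
\newtheorem*{thml}{Jump Relations}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The sharp volumetric Penrose inequality]{The sharp volumetric Penrose inequality in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded open set of volume $V$. Suppose that its exterior carries an asymptotically flat metric of nonnegative scalar curvature which is conformal to the Euclidean one, with factor tending to one, and for which $\partial\Omega$ is minimal or weakly trapped. We show that the ADM mass $m$ is at least twice the Euclidean capacity of $\Omega$. Hence $m\ge 2(V/\beta_n)^{(n-2)/n}$, where $\beta_n$ is the volume of the unit ball, with equality only for the Schwarzschild metric and with a stability estimate of optimal order. Nothing is assumed about the shape or topology of $\Omega$, or about the boundary values of the conformal factor. We also find the sharp form of Jauregui's inequality for several black holes, and we prove a sharp inequality with electric charge.
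\end{abstract}

\maketitle

\section{Introduction}

By the positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{W}, nonnegative scalar curvature forces the ADM mass $m$ of a complete asymptotically flat manifold to be nonnegative. When the manifold is bounded by an outermost minimal hypersurface of area $A$, the Riemannian Penrose inequality gives the better bound
\begin{equation}\label{rpi}\tag{RPI}
m\ge\frac12\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
in which $\omega_{n-1}$ is the area of the unit sphere of $\R^n$. It is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Bray} for $n=3$, and to Bray and Lee \cite{BL} for $n\le7$. Bray and Iga \cite{BI} proposed to study it for conformally flat metrics, where it is a statement about superharmonic functions. A recent preprint of Bi and Zhu \cite{BZ} proves \eqref{rpi} in every dimension.

For a conformally flat metric one can also compare the mass with the \emph{Euclidean} size of the black holes. We work with the following class.

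\begin{defn}\label{adm}
Let $n\ge3$, and let $\Omega\subset\R^n$ be a nonempty bounded open set with smooth boundary $\Sigma$ and connected complement $M=\R^n\setminus\Omega$. Let $g=u^{4/(n-2)}\delta$ be an asymptotically flat metric on $M$, where $u>0$ is smooth up to $\Sigma$ and $u\to1$ at infinity. We call $(M,g)$ \emph{admissible} if
\[
R_g\ge0\ \text{ on }M,\qquad H_g\le0\ \text{ on }\Sigma .
\]
Here $R_g$ is the scalar curvature and $H_g$ is the mean curvature for the normal pointing into $M$, with the sign that makes large spheres positively curved.
\end{defn}

Minimal boundaries are the main case. We write $V$ for the Euclidean volume of $\Omega$, $\beta_n$ for that of the unit ball, and $H$ for the Euclidean mean curvature of $\Sigma$. The model is the \emph{Schwarzschild manifold}, for which, after a translation, $\Omega=B_R(0)$ and $u=1+(R/|x|)^{n-2}$. Its mass is $2R^{n-2}$, so the best volumetric inequality one can hope for is
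\begin{equation}\label{vpi}\tag{VPI}
m\ge2\left(\frac{V}{\beta_n}\right)^{\frac{n-2}{n}} .
\end{equation}

Schwartz \cite{S} proved \eqref{vpi} without the factor $2$ when $H_g=0$ and $H>0$. Freire and Schwartz \cite{FS} reached the factor $2$ by adding a hypothesis on the conformal factor: either $u\ge2$ on $\Sigma$, or $u$ has small oscillation there. Mazurowski and Yao \cite{MY} proved \eqref{vpi}, with rigidity and stability, when $n=3$, $H_g=0$ and $\Omega$ is diffeomorphic to a ball; their argument relies on the Gauss--Bonnet theorem. They also point out that the direct passage from \eqref{rpi} to \eqref{vpi} again requires $u\ge2$ on $\Sigma$. To our knowledge these are the best results so far.

We prove \eqref{vpi} for every admissible manifold. Let $\Ca$ be the Euclidean capacity of $\Omega$, normalized to equal $R^{n-2}$ for a ball of radius $R$. Let $\mathcal A(\Omega)$ be the Fraenkel asymmetry, that is, the infimum of $|\Omega\triangle B|/V$ over all balls $B$ of volume $V$.

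\begin{thm}\label{main}
The ADM mass of an admissible manifold of dimension $n\ge3$ satisfies
\begin{equation}\label{mc}
m\ge2\,\Ca .
\end{equation}
Consequently there is a constant $c_n>0$, depending only on $n$, such that
\begin{equation}\label{stab}
m\ge2\left(\frac{V}{\beta_n}\right)^{\frac{n-2}{n}}\left(1+c_n\,\mathcal A(\Omega)^2\right).
\end{equation}
Equality holds in \eqref{mc}, or in \eqref{vpi}, if and only if $(M,g)$ is a Schwarzschild manifold.
\end{thm}

This doubles the bound of \cite{S} and removes its mean-convexity hypothesis. The boundary may have any number of components, of any topology, and it need not be outermost. The exponent $2$ of the asymmetry is optimal (Remark \ref{opt}).

If mean-convexity is kept, each black hole contributes to the mass separately. Put
\[
\T=\frac1{(n-1)\omega_{n-1}}\int_\Sigma H\,dA .
\]
Let $\Omega_1,\dots,\Omega_k$ be the components of $\Omega$. Let $V_i$ be the Euclidean volume of $\Omega_i$, and $A_i$ the least Euclidean perimeter of a bounded set containing $\Omega_i$.

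\begin{thm}\label{area}
If $(M,g)$ is admissible and $H\ge0$, then
\begin{equation}\label{sum}
\begin{split}
m-\frac1{2(n-1)\omega_{n-1}}\int_M R_g\,u^{-1}dV_g\ \ge\ 2\,\T
&\ \ge\ 2\sum_{i=1}^k\left(\frac{A_i}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}\\
&\ \ge\ 2\sum_{i=1}^k\left(\frac{V_i}{\beta_n}\right)^{\frac{n-2}{n}} .
\end{split}
\end{equation}
The first inequality is an equality if and only if $(M,g)$ is a Schwarzschild manifold.
\end{thm}

The new part of \eqref{sum} is the first inequality. Jauregui \cite{J} proved it with $\T$ in place of $2\T$, and the idea of applying a Minkowski inequality to each component is his.

Our last result includes an electric field. The \emph{charge} $Q$ of a vector field $E$ on $M$ is the limit of its $g$-flux through large spheres, divided by $\omega_{n-1}$.

\begin{thm}\label{charge}
Let $(M,g)$ be admissible, and let $E$ be a smooth vector field satisfying the charged dominant energy condition
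\begin{equation}\label{dec}
R_g\ge(n-1)(n-2)|E|_g^2+2(n-1)|\Div_gE| .
\end{equation}
Then
\begin{equation}\label{mq}
m^2\ \ge\ Q^2+4\max\{\Ca,\T\}^2\ \ge\ Q^2+4\left(\frac V{\beta_n}\right)^{\frac{2(n-2)}n}.
\end{equation}
The first inequality is an equality if and only if the data are Reissner--Nordstr\"om: $m>|Q|$ and, after a translation, with $r=|x|$,
\begin{equation}\label{rn}
\begin{gathered}
\Omega=\Big\{r^{n-2}<\tfrac12\sqrt{m^2-Q^2}\Big\},\\
u^2=1+\frac m{r^{n-2}}+\frac{m^2-Q^2}{4r^{2n-4}},\qquad
E=Q\,u^{-\frac{2n}{n-2}}r^{1-n}\partial_r .
\end{gathered}
\end{equation}
\end{thm}

\begin{remark}
Within our class, \eqref{mq} refines the bound $m\ge|Q|$ of Gibbons, Hawking, Horowitz and Perry \cite{GHHP}. It holds for any number of black holes, whereas the direct charged analogue of \eqref{rpi} can fail for two \cite{WY}. The choice $E=0$ shows that $m\ge2\T$ even when $H$ changes sign.
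\end{remark}

\begin{remark}
In \eqref{sum} one may replace $A_i$ by the full area of $\partial\Omega_i$ whenever the classical Minkowski inequality holds for $\Omega_i$. This is so for the star-shaped components considered in \cite{J}, by Guan and Li \cite{GL}. For $n=3$ it is always so, by a recent preprint of Fogagnolo and Mazzieri \cite{FM}.
\end{remark}

\noindent{\it Outline of the proof.}
The arguments of \cite{S,FS} depend on the minimum of $u$ on $\Sigma$. We instead split $u$ into two superharmonic functions $h_1,h_2$ which agree on $\Sigma$ and tend to $1$ and $0$ at infinity. The coefficient of $|x|^{2-n}$ in $h_1$ is $(m-2\Ca)/4$. By solving an integral equation on $\Sigma$ we construct two Euclidean harmonic spinors, and suitable powers $f_1,f_2$ of their lengths are subharmonic and satisfy a matching boundary condition. The maximum principle gives $f_1\le h_1$. Since $f_1$ has no term of order $|x|^{2-n}$, inequality \eqref{mc} follows. For Theorems \ref{area} and \ref{charge} we compare $g$ with the conformal metric that is scalar flat and has minimal boundary.

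\medskip

The functions $h_1,h_2$ are the Euclidean form of the conformal factors in the reflection argument of Bunting and Masood-ul-Alam \cite{BM}, which Bray used to bound the mass by the capacity of the metric $g$ \cite[Theorem 9]{Bray}. Remark \ref{bray} explains the close relation between his inequality and \eqref{mc}. Spinors entered the subject through \cite{W,GHHP}, and Raulot \cite{Ra} has applied them to mass-capacity inequalities. Here they are used only on flat space, and the positive mass theorem is not invoked. Finally, \cite{MY} obtains \eqref{vpi} from an inequality for the conformal capacity of $\Omega\subset\R^3$. That is a different quantity from $\Ca$, and we do not address it.

\section{Preliminaries}

Operators, norms and measures without a subscript are Euclidean. We write $r=|x|$, denote by $\nu$ the Euclidean unit normal of $\Sigma$ pointing into $M$, and set
\[
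\kappa=(n-2)\omega_{n-1},\qquad b=\frac{n-2}{2(n-1)},\qquad \B v=\partial_\nu v+bHv .
\]
For $g=u^{4/(n-2)}\delta$ the conformal transformation laws read
\begin{equation}\label{conf}
\tfrac b2R_g=-u^{-\frac{n+2}{n-2}}\Delta u,\qquad bH_g=u^{-\frac n{n-2}}\B u,\qquad dV_g=u^{\frac{2n}{n-2}}dV .
\end{equation}
The curvature conditions of Definition \ref{adm} therefore say that $\Delta u\le0$ and $\B u\le0$.

\begin{defn}
The metric $g$ is \emph{asymptotically flat} if, in some chart $y$ identifying the complement of a compact set with the exterior of a ball,
\[
|g_{ij}-\delta_{ij}|+|y||\partial g_{ij}|+|y|^2|\partial^2g_{ij}|=O(|y|^{-p}),\qquad R_g=O(|y|^{-q}),
\]
with $p>(n-2)/2$ and $q>n$. Its \emph{ADM mass} is
\[
m=\lim_{s\to\infty}\frac1{2(n-1)\omega_{n-1}}\int_{|y|=s}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{y^j}{s}\,dA .
\]
\end{defn}

\begin{lemma}\label{asy}
If $(M,g)$ is admissible, then $R_g=O(r^{-q})$ and
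\[
u=1+\tfrac m2r^{2-n}+o(r^{2-n}),\qquad \nabla u=\tfrac m2\nabla r^{2-n}+o(r^{1-n}).
\]
\end{lemma}

\begin{proof}
Near infinity both $r$ and $|y|$ are comparable to the $g$-distance from $\Sigma$. Hence $R_g$ and $\Delta u$ are $O(r^{-q})$. Extend $u$ smoothly to $\R^n$. By Liouville's theorem $u-1$ is the Newtonian potential of $-\Delta u$. As $q>n$, both expansions follow with some constant $a$ in place of $m/2$. Interior estimates put $u-1$ in the weighted Sobolev space $W^{2,s}_{-\tau}$ for all $1<s<\infty$ and $\tau<n-2$. By Bartnik's invariance theorem \cite[Section 4]{Ba}, the mass may then be computed in the coordinates $x$. There the integrand is $-\frac2bu^{(6-n)/(n-2)}\partial_ru$, which gives $m=2a$.
\end{proof}

\begin{defn}
The \emph{capacitary potential} of $\Omega$ is the harmonic function $\phi$ on $M$ with $\phi=1$ on $\Sigma$ and $\phi\to0$ at infinity. The \emph{capacity} of $\Omega$ is
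\[
\Ca=\frac1\kappa\int_M|\nabla\phi|^2dV=-\frac1\kappa\int_\Sigma\partial_\nu\phi\,dA .
\]
\end{defn}

We have $0<\phi\le1$ and $\phi=\Ca r^{2-n}+O(r^{1-n})$. The next two inequalities hold for every smooth bounded open set $\Omega\subset\R^n$, $n\ge3$. The first is the quantitative form, due to De Philippis, Marini and Mukoseeva, of the classical result in \cite{PS}. The second is due to Agostiniani, Fogagnolo and Mazzieri.

\begin{thmi}[\cite{DMM}]
There is $c_n>0$ such that
\[
\Ca\ge\left(V/\beta_n\right)^{\frac{n-2}n}\left(1+c_n\mathcal A(\Omega)^2\right).
\]
\end{thmi}

\begin{thmm}[{\cite[Theorem 1.1]{AFM}}]
If $A^*$ is the least perimeter of a bounded set containing $\Omega$, then
\[
\left(\frac{A^*}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}}\le\frac1{(n-1)\omega_{n-1}}\int_{\partial\Omega}|H|\,dA .
\]
\end{thmm}

We also need the standard properties of the single layer potential
\[
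\mathcal S\eta(x)=\int_\Sigma\Gamma(x-z)\eta(z)\,dA(z),\qquad \Gamma(x)=\kappa^{-1}|x|^{2-n}.
\]

\begin{thml}[{see \cite[Chapter 7, \S11]{T}}]
For $\eta\in C^\infty(\Sigma)$, the function $\mathcal S\eta$ is harmonic in the interior of $M$ and smooth up to $\Sigma$. The boundary values of its derivatives, taken from $M$, are
\[
\partial_i\mathcal S\eta=-\tfrac12\nu_i\eta+G_i\eta,\qquad
G_i\eta(x)=\mathrm{p.v.}\!\int_\Sigma(\partial_i\Gamma)(x-z)\eta(z)\,dA(z).
\]
Each $G_i$ is a classical pseudodifferential operator of order $0$ on $\Sigma$, and $\sum_i\nu_iG_i$ has order $-1$.
\end{thml}

The kernel of $G_i$ is real and antisymmetric, so $G_i$ is skew-adjoint on $L^2(\Sigma)$.

Finally, fix a complex Clifford module $W$ for $\R^n$. This is a nonzero finite-dimensional Hermitian space on which vectors act by skew-Hermitian maps $\psi\mapsto X\cdot\psi$, linear in $X$, such that
\[
X\cdot Y\cdot\psi+Y\cdot X\cdot\psi=-2\langle X,Y\rangle\psi .
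\]
In particular $|X\cdot\psi|=|X||\psi|$. A \emph{spinor} is a smooth $W$-valued function. The Dirac operator is $D=\sum_ie_i\cdot\partial_i$, where $e_1,\dots,e_n$ is the standard basis, and $D^2=-\Delta$.

\section{Proof of Theorem \ref{main}}

The first three lemmas concern only the Euclidean domain. We start by constructing the spinors. The method is that of Kerzman and Stein \cite{KS} for the Szeg\H{o} kernel of a plane domain; see \cite{Ry} for its use in Clifford analysis.

\begin{lemma}\label{pair}
Let $\psi_0\in W$ have length one. There are spinors $\psi_1,\psi_2$ on $M$, smooth up to $\Sigma$, such that $D\psi_1=D\psi_2=0$,
\[
\psi_1=\psi_0+O(r^{1-n}),\qquad\psi_2=O(r^{1-n}),\qquad\text{and}\qquad\psi_2=\nu\cdot\psi_1\ \text{ on }\Sigma .
\]
\end{lemma}

\begin{proof}
For $\eta\in C^\infty(\Sigma;W)$ let $F\eta=-D\mathcal S\eta$ on $M$. Then $DF\eta=0$ and $F\eta=O(r^{1-n})$. Let $N$ denote Clifford multiplication by $\nu$, and let $L=-\sum_ie_i\cdot G_i$. The jump relations give
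\[
F\eta|_\Sigma=\tfrac12N\eta+L\eta .
\]
On $L^2(\Sigma;W)$ the operator $L$ is self-adjoint, while $N$ is skew-adjoint with $N^2=-I$. Thus $K=LN+NL$ is bounded and skew-adjoint, and $I-K$ is invertible. By the Clifford relations,
\[
K=2\sum_i\nu_iG_i-\sum_{i,j}e_i\cdot e_j\cdot[G_i,\nu_j],
\]
so $K$ has order $-1$. The solution $\xi\in L^2$ of $\xi=\psi_0+K\xi$ therefore belongs to every Sobolev space, and is smooth. Define
\[
\psi_1=\psi_0+F(N\xi),\qquad\psi_2=F\xi .
\]
On $\Sigma$ we have $\psi_1=\psi_0-\frac12\xi+LN\xi=\frac12\xi-NL\xi$. Hence $N\psi_1=\frac12N\xi+L\xi=\psi_2$.
\end{proof}

The subharmonicity in the next lemma goes back to Stein and Weiss \cite{SW}. We give the proof because we need its equality case.

\begin{lemma}\label{sub}
Let $D\psi=0$ on $M$ and $f=|\psi|^{(n-2)/(n-1)}$. Then $f$ is subharmonic. If $f$ is positive and harmonic, then $f^{-2/(n-2)}=a|x|^2+\ell(x)$ for a constant $a\ge0$ and an affine function $\ell$.
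\end{lemma}

\begin{proof}
Where $\psi\ne0$ write $|\psi|=e^{(n-1)\sigma}$, so that $f=e^{(n-2)\sigma}$, and put
\[
\Psi_i=n(\partial_i\sigma)\psi+e_i\cdot\nabla\sigma\cdot\psi .
\]
The Clifford relations, the equation $D\psi=0$ and the identity $\re\langle\partial_i\psi,\psi\rangle=(n-1)(\partial_i\sigma)|\psi|^2$ give
\[
\sum_i|\Psi_i|^2=\sum_i\re\langle\partial_i\psi,\Psi_i\rangle=n(n-1)|\nabla\sigma|^2|\psi|^2 .
\]
Since $\Delta\psi=0$, we also have
\[
|\nabla\psi|^2=\tfrac12\Delta|\psi|^2=(n-1)\big(\Delta\sigma+2(n-1)|\nabla\sigma|^2\big)|\psi|^2 .
\]
It follows that
\begin{equation}\label{kato}
\sum_i|\partial_i\psi-\Psi_i|^2=(n-1)\big(\Delta\sigma+(n-2)|\nabla\sigma|^2\big)|\psi|^2=\frac{n-1}{n-2}\,\frac{\Delta f}f\,|\psi|^2 .
\end{equation}
So $\Delta f\ge0$ where $f>0$. At a zero of the continuous function $f\ge0$ the sub-mean value inequality is trivial. Thus $f$ is subharmonic.

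Now let $f$ be positive and harmonic. Set $\zeta=e^{-n\sigma}\psi$ and $\theta=\nabla\sigma\cdot\zeta$. By \eqref{kato}, $\partial_i\zeta=e_i\cdot\theta$ for each $i$, and so $e_i\cdot\partial_j\theta=e_j\cdot\partial_i\theta$. For $i\ne j$, multiplication by $e_i\cdot e_j$ turns this into
\[
e_j\cdot\partial_j\theta=-e_i\cdot\partial_i\theta\qquad\text{(no summation).}
\]
Using three distinct indices we see that $\theta$ is constant. Hence $\zeta=\zeta_0+x\cdot\theta$ with $\zeta_0\in W$, and $f^{-2/(n-2)}=e^{-2\sigma}=|\zeta|^2$ has the stated form.
\end{proof}

From now on $f_j=|\psi_j|^{(n-2)/(n-1)}=|\psi_j|^{2b}$ for $j=1,2$, where $\psi_j$ is given by Lemma \ref{pair}. These functions are subharmonic, and
\begin{equation}\label{fasy}
f_1=1+O(r^{1-n}),\qquad f_2=O(r^{2-n}).
\end{equation}

\begin{lemma}\label{bdry}
We have $f_1=f_2$ on $\Sigma$. Wherever this common value is positive, $\B(f_1+f_2)=0$.
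\end{lemma}

\begin{proof}
The first claim holds because $|\nu\cdot\psi_1|=|\psi_1|$. At a point of $\Sigma$ choose orthonormal principal directions $\tau_1,\dots,\tau_{n-1}$, so that $\sum_\alpha\tau_\alpha\cdot\partial_{\tau_\alpha}\nu$ acts as $-H$. The equation $D\psi_j=0$ says that
\[
\partial_\nu\psi_j=\nu\cdot\sum_\alpha\tau_\alpha\cdot\partial_{\tau_\alpha}\psi_j .
\]
Only tangential derivatives occur on the right, so for $j=2$ we may substitute $\psi_2=\nu\cdot\psi_1$ there. Since $\nu$ anticommutes with each $\tau_\alpha$, the result is
\[
\partial_\nu\psi_2=-H\psi_2-\nu\cdot\partial_\nu\psi_1 .
\]
Taking the real part of the inner product with $\psi_2=\nu\cdot\psi_1$ gives
\[
\partial_\nu\log|\psi_1|+\partial_\nu\log|\psi_2|=-H
\]
wherever $\psi_1\neq0$. At such points $\partial_\nu(f_1+f_2)=-2bHf_1=-bH(f_1+f_2)$.
\end{proof}

We turn to the metric. Let $(M,g)$ be admissible and define
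\[
h_1=\tfrac12(u+1-\phi),\qquad h_2=\tfrac12(u-1+\phi).
\]
These functions are superharmonic, their sum is $u$, and both equal $u/2$ on $\Sigma$. Their limits at infinity are $1$ and $0$, so both are positive by the minimum principle. The following comparison is the main step.

\begin{lemma}\label{key}
We have $f_1\le h_1$ and $f_2\le h_2$ on $M$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and let
\[
\lambda=\max_{j=1,2}\ \sup_M\frac{f_j}{h_j+\varepsilon u}.
\]
It suffices to show that $\lambda\le1$ and then let $\varepsilon\to0$. Suppose that $\lambda>1$. By \eqref{fasy} the two quotients tend to $1/(1+\varepsilon)$ and $0$ at infinity, so one of them attains the value $\lambda$ at a point $x_0\in M$.

The functions $w_j=\lambda(h_j+\varepsilon u)-f_j$ are nonnegative and superharmonic, with positive limits at infinity. By the strong minimum principle both are positive in the interior of $M$. Thus $x_0\in\Sigma$. Since $w_1=w_2$ on $\Sigma$, \emph{both} functions vanish at $x_0$. In particular $f_j(x_0)>0$, so $w_1$ and $w_2$ are smooth near $x_0$, and Hopf's lemma gives $\partial_\nu w_j(x_0)>0$ for $j=1,2$. Lemma \ref{bdry} now yields
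\[
0<\B(w_1+w_2)(x_0)=\lambda(1+2\varepsilon)\,\B u(x_0)\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}, Lemma \ref{asy} and \eqref{fasy},
\begin{equation}\label{gap}
0\le h_1-f_1=\tfrac14(m-2\Ca)\,r^{2-n}+o(r^{2-n}).
\end{equation}
This proves \eqref{mc}. The isocapacitary inequality then gives \eqref{stab} and \eqref{vpi}.

A Schwarzschild manifold attains equality in \eqref{mc} and \eqref{vpi}, and equality in \eqref{vpi} forces equality in \eqref{mc}. So assume that $m=2\Ca$. A positive superharmonic function outside a ball is bounded below, for large $r$, by a positive multiple of $r^{2-n}$. Hence \eqref{gap} and the strong minimum principle give $f_1=h_1$. This function is positive, subharmonic and superharmonic. By Lemma \ref{sub}, $f_1^{-2/(n-2)}$ is a polynomial, and it tends to $1$ at infinity. Therefore
\[
f_1=h_1=1,\qquad u=1+\phi,\qquad h_2=\phi .
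\]

Next consider $w=h_2-f_2=u-f_1-f_2$, which is nonnegative and superharmonic. As $f_2=f_1=1$ on $\Sigma$, it vanishes on $\Sigma$ and is smooth nearby. By Lemma \ref{bdry}, $\partial_\nu w=\B w=\B u\le0$. Hopf's lemma and the strong minimum principle force $w=0$, that is, $f_2=\phi$. Lemma \ref{sub} now gives $\phi^{-2/(n-2)}=a|x|^2+\ell(x)$, with $a>0$ because $\phi\to0$ at infinity. The closed hypersurface $\Sigma$ lies in a level set of this polynomial, so it is a round sphere. Thus $\Omega$ is a ball, and $u=1+\phi$ is the Schwarzschild factor.
\end{proof}

\begin{remark}
The hypothesis $u\ge2$ on $\Sigma$ used in \cite{FS} always holds on average. Let $\tilde u$ be harmonic, equal to $u$ on $\Sigma$, with limit $1$ at infinity. Then $0<\tilde u\le u$, so $\B\tilde u\le\B u\le0$ and $\tilde u$ defines an admissible metric. By Green's identity its mass is $\frac2\kappa\int_\Sigma(u-1)|\nabla\phi|\,dA$. Theorem \ref{main} therefore gives
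\[
\int_\Sigma u\,|\nabla\phi|\,dA\ge2\int_\Sigma|\nabla\phi|\,dA .
\]
\end{remark}

\section{Proofs of Theorems \ref{area} and \ref{charge}}

In this section $(M,g)$ is admissible and $\rho=\max\{\Ca,\T\}$. Let $\mathcal X$ be the set of smooth functions $v$ on $M$ with $v-1=O(r^{2-n})$ and $\nabla v=O(r^{1-n})$. We use two quadratic forms, the first of which depends only on $\Omega$:
\begin{align*}
\J(v)&=\frac1\kappa\left(\int_M|\nabla v|^2dV-b\int_\Sigma Hv^2dA\right),\\
\En(\chi)&=\frac1\kappa\int_M\left(|\nabla_g\chi|_g^2+\tfrac b2R_g\chi^2\right)dV_g .
\end{align*}

\begin{lemma}\label{id}
For $v\in\mathcal X$,
\[
\J(v)+\frac m2=\En(v/u)-\frac1\kappa\int_\Sigma\frac{v^2}u\,\B u\,dA\ \ge\ \En(v/u)\ \ge\ 0 .
\]
If instead $v$ is smooth and vanishes near infinity, the same holds without the term $m/2$.
\end{lemma}

\begin{proof}
With $\chi=v/u$ we have $|\nabla v|^2=u^2|\nabla\chi|^2+\langle\nabla u,\nabla(u\chi^2)\rangle$. Integrate the last term by parts. For $v\in\mathcal X$, Lemma \ref{asy} gives
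\[
\int_M|\nabla v|^2dV=\int_M\left(u^2|\nabla\chi|^2-\chi^2u\Delta u\right)dV-\int_\Sigma\chi^2u\,\partial_\nu u\,dA-\frac{\kappa m}2 .
\]
The last term is absent if $v$ vanishes near infinity. By \eqref{conf} the first integral on the right is $\kappa\En(\chi)$. Subtracting $b\int_\Sigma Hv^2dA$ from both sides finishes the proof.
\end{proof}

\begin{lemma}\label{flat}
There is a positive harmonic function $\bar u\in\mathcal X$ with $\B\bar u=0$. The metric $\bar g=\bar u^{4/(n-2)}\delta$ is admissible, and its mass $\bar m$ satisfies $\bar m=-2\J(\bar u)$ and
\begin{equation}\label{matter}
m\ge\bar m+\frac1{2(n-1)\omega_{n-1}}\int_M R_g\,\frac{\bar u}{u}\,dV_g .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the completion, in the norm $\|\nabla w\|_{L^2}$, of the smooth functions on $M$ that vanish near infinity. By the Sobolev and trace inequalities, $\mathcal H$ maps continuously into $L^{2n/(n-2)}(M)$ and $L^2(\Sigma)$. The function $u$ lies between two positive constants and $\nabla u\in L^n$. The inequalities of H\"older and Sobolev, followed by Lemma \ref{id}, thus give constants $C_1,C_2$ with
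\[
\|\nabla w\|_{L^2}^2\le C_1\|\nabla(w/u)\|_{L^2}^2\le C_2\,\J(w).
\]
So $\J$ is coercive on $\mathcal H$. By the Lax--Milgram theorem there is a unique $\bar u\in1+\mathcal H$ such that
\[
\int_M\langle\nabla\bar u,\nabla\eta\rangle\,dV=b\int_\Sigma H\bar u\eta\,dA\qquad\text{for all }\eta\in\mathcal H .
\]
By elliptic regularity $\bar u$ is smooth up to $\Sigma$, harmonic, and satisfies $\B\bar u=0$. The harmonic function $\bar u-1$ lies in $L^{2n/(n-2)}$ and hence tends to zero. Its expansion in spherical harmonics shows that $\bar u\in\mathcal X$.

The function $\eta=\min\{\bar u,0\}$ has compact support. Using it as a test function gives $\J(\eta)=0$, so $\bar u\ge0$. The strong minimum principle excludes zeros in the interior, and Hopf's lemma with $\B\bar u=0$ excludes zeros on $\Sigma$. Hence $\bar g$ is admissible. Lemma \ref{id}, applied to $\bar g$ with $v=\bar u$, gives $\bar m=-2\J(\bar u)$. Lastly, Green's identity yields
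\[
\frac\kappa2(m-\bar m)=-\int_M\bar u\,\Delta u\,dV-\int_\Sigma\bar u\,\B u\,dA,
\]
and \eqref{matter} follows from \eqref{conf} and $\B u\le0$.
\end{proof}

\begin{lemma}\label{rho}
We have $\bar m\ge2\rho$. If equality holds, then $\Omega$ is a ball, $\rho=\Ca$ and $\bar u=1+\phi$.
\end{lemma}

\begin{proof}
If $\T\le\Ca$, this is Theorem \ref{main} for $\bar g$. Suppose that $\T>\Ca$. Since $1+\phi=2$ on $\Sigma$, we have $\J(1+\phi)=\Ca-2\T$. Lemma \ref{id} for $\bar g$ then gives $\bar m\ge4\T-2\Ca>2\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
As in \cite{S}, mean-convexity implies $\bar u\ge1$. Indeed, a minimum smaller than $1$ would be attained on $\Sigma$, where Hopf's lemma would contradict $\partial_\nu\bar u=-bH\bar u\le0$. The first inequality in \eqref{sum} now follows from \eqref{matter} and Lemma \ref{rho}. The other two are the Minkowski and isoperimetric inequalities, applied to each $\Omega_i$.

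If the first inequality is an equality, then $\bar m=2\rho$ and $(\bar u-1)R_g\equiv0$. By Lemma \ref{rho}, $\bar u=1+\phi>1$. Hence $R_g\equiv0$ and $m=\bar m=2\Ca$, and Theorem \ref{main} shows that $(M,g)$ is Schwarzschild. The converse holds because $\T=R^{n-2}$ for a ball of radius $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charge}]
By \eqref{dec} the function $\Div_gE$ is integrable, so $Q$ exists. Replacing $E$ by $-E$ if necessary, we assume $Q\ge0$. For $Z=\frac{n-2}2E$, condition \eqref{dec} becomes
\begin{equation}\label{decz}
\tfrac b2R_g\ge|Z|_g^2+|\Div_gZ| .
\end{equation}
Let $\chi_1=\bar u/u$ and $\chi_2=(1-\phi)/u$. Since $\J(\bar u)=-\bar m/2$ and $\J(1-\phi)=\Ca$, Lemma \ref{id} gives
\begin{equation}\label{en}
\En(\chi_1)\le\tfrac12(m-\bar m),\qquad\En(\chi_2)=\tfrac12(m+2\Ca).
\end{equation}
Consider the following sections of $TM\oplus TM\oplus\R$:
\[
\Xi_1=\big(\nabla_g\chi_1,\ \chi_1Z,\ \chi_1|\Div_gZ|^{1/2}\big),\qquad
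\Xi_2=\big(\chi_2Z,\ \nabla_g\chi_2,\ \chi_2|\Div_gZ|^{1/2}\big).
\]
By \eqref{decz} we have $\int_M|\Xi_j|_g^2\,dV_g\le\kappa\En(\chi_j)$.

The product $\chi_1\chi_2$ is nonnegative, vanishes on $\Sigma$, and equals $1+O(r^{2-n})$. Also $|Z|_g=O(r^{-q/2})$ with $q>2$. So the flux of $\chi_1\chi_2Z$ through large spheres tends to $\kappa Q/2$. The divergence theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\frac{\kappa Q}2=\int_M\Div_g(\chi_1\chi_2Z)\,dV_g\le\int_M\langle\Xi_1,\Xi_2\rangle_g\,dV_g\le\kappa\sqrt{\En(\chi_1)\En(\chi_2)} .
\end{equation}
We combine this with \eqref{en} and $m\ge\bar m\ge2\rho\ge2\Ca$ to obtain
\begin{equation}\label{prod}
Q^2\le(m-\bar m)(m+2\Ca)\le(m-2\rho)(m+2\rho).
\end{equation}
Together with the isocapacitary inequality, this proves \eqref{mq}.

Suppose that $m^2=Q^2+4\rho^2$. Equality in the last step of \eqref{prod} forces $\bar m=2\rho$. By Lemma \ref{rho}, after a translation, $\Omega$ is a ball about the origin, $\rho=\Ca$, $\phi=\Ca r^{2-n}$ and $\bar u=1+\phi$. Equality also holds throughout \eqref{cs}, and $\Xi_2\not\equiv0$. Hence $\Xi_1=\lambda\Xi_2$ for a constant $\lambda\ge0$, that is,
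\begin{equation}\label{eq}
\nabla_g\chi_1=\lambda\chi_2Z,\qquad\chi_1Z=\lambda\nabla_g\chi_2,\qquad(\chi_1-\lambda\chi_2)\Div_gZ=0 .
\end{equation}
The first two equations show that $\chi_1^2-\lambda^2\chi_2^2$ is constant. It tends to $1-\lambda^2$ at infinity and is positive on $\Sigma$. Therefore $\lambda<1$, $\chi_1>\lambda\chi_2$, and
\[
u^2=\frac{(1+\phi)^2-\lambda^2(1-\phi)^2}{1-\lambda^2}=1+2\,\frac{1+\lambda^2}{1-\lambda^2}\,\Ca r^{2-n}+\Ca^2r^{4-2n}.
\]
The coefficient of $r^{2-n}$ is $m$ by Lemma \ref{asy}, and $4\Ca^2=m^2-Q^2$. So $\Omega$ and $u$ are as in \eqref{rn}. By the last two equations in \eqref{eq}, $E$ is spherically symmetric and divergence free. It is then determined by its charge, and is the field in \eqref{rn}.

Conversely, the data \eqref{rn} satisfy $\B u=0$, $\Div_gE=0$ and
\[
\Delta u=-\tfrac14(n-2)^2Q^2u^{-3}r^{2-2n},
\]
so that $R_g=(n-1)(n-2)|E|_g^2$. For these data $\Ca=\T=\frac12\sqrt{m^2-Q^2}$, and equality holds.
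\end{proof}

\begin{remark}\label{bray}
Let $\Ca_g$ be the capacity of $\Sigma$ in the metric $g$. Freire and Schwartz \cite{FS} observed that $\Ca_g\le\Ca+m/2$, with equality when $u$ is harmonic; the function $\chi_2$ above is their test function. So \eqref{mc} implies Bray's inequality $m\ge\Ca_g$ for every admissible manifold. For the scalar flat metric $\bar g$ the two inequalities are equivalent. Thus \eqref{mc} can also be derived from Lemma \ref{flat} and the spin version of Bray's theorem used in \cite{S}, provided that theorem is applied to $\bar g$ and not to $g$.
\end{remark}

\begin{remark}\label{opt}
The exponent of $\mathcal A(\Omega)$ in \eqref{stab} cannot be lowered. Let $\Omega_t$ be the image of the unit ball under $\operatorname{diag}(e^t,e^{-t},1,\dots,1)$. It has volume $\beta_n$, and its asymmetry is comparable to $|t|$ for small $t$. Pulled back to the exterior of the ball, the forms $\J$ of these domains depend smoothly on $t$. At $t=0$ the form is coercive, since the Schwarzschild manifold is admissible, so it remains coercive for small $t$. The construction of $\bar u$ in Lemma \ref{flat} used nothing else. It yields scalar flat metrics outside $\Omega_t$ with minimal boundary, whose masses $\bar m_t=-2\J(\bar u_t)$ are smooth in $t$. As $\Omega_t$ and $\Omega_{-t}$ are congruent, $\bar m_t=2+O(t^2)$.
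\end{remark}

\end{document}
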